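\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1bis}{Theorem 1bis}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The sharp rate of slow motion for gradient systems\\ with equal depth multiple-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bethuel, Orlandi and Smets proved that the fronts of a one-dimensional gradient system with wells of equal depth need a time at least $\exp(R/K_0)$ to travel a large distance $R$. Their constant $K_0$ grows faster than exponentially with the energy $M_0$ of the initial datum. Under the same assumptions, we show that any $K_0>(M_0/S-1)/(2\sqrt\lambda)$ is admissible when $M_0\ge 2S$. Here $S$ is the least energy of a non-constant stationary solution and $\lambda$ is the least eigenvalue of the Hessian at the wells. When $M_0<2S$, the fronts travel a bounded distance in infinite time. An explicit potential in the plane shows that the threshold $2S$ is optimal, and that the constant is optimal at every integer multiple of $S$. The proof rests on a comparison principle, valid for systems, for the twice integrated energy density.
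\end{abstract}

\section{Introduction}

\subsection{Gradient systems with several wells}

This paper is concerned with the distance that fronts can travel under the reaction-diffusion system
\begin{equation}\label{pde}
v_t-v_{xx}=-\nabla V(v),\qquad v:\R\times[0,\infty)\to\R^k .
\end{equation}
This system is the gradient flow in $L^2$ of the energy
$$
\E(u)=\int_\R e(u),\qquad e(u)=\frac{|u'|^2}{2}+V(u),
$$
and its stationary solutions satisfy
\begin{equation}\label{ode}
U''=\nabla V(U)\quad\text{on }\R .
\end{equation}
We work in the setting of Bethuel, Orlandi and Smets \cite{BOS}. The potential $V:\R^k\to\R$ is smooth and has the following properties.
\begin{itemize}
\item[(H$_1$)] $V\ge0$, and the set of wells $\Sigma=\{V=0\}$ is finite and has at least two elements.
\item[(H$_2$)] $\nabla^2V(\sigma)$ is positive definite for every $\sigma\in\Sigma$.
\item[(H$_3$)] For some $\alpha,R_0>0$, one has $y\cdot\nabla V(y)\ge\alpha|y|^2$ whenever $|y|>R_0$.
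\end{itemize}
The only condition on the initial datum $v^0=v(\cdot,0)$ is
\begin{itemize}
\item[(H$_0$)] $\E(v^0)\le M_0<\infty$.
\end{itemize}
Our estimates involve two numbers attached to $V$. The first is $\lambda>0$, the smallest of all the eigenvalues of the matrices $\nabla^2V(\sigma)$, $\sigma\in\Sigma$. The second is
\begin{equation}\label{defS}
S=\inf\{\E(U):\ U\text{ is a non-constant solution of \eqref{ode}}\}.
\end{equation}
Both heteroclinic and homoclinic orbits compete in \eqref{defS}, and $0<S<\infty$ (see Section \ref{sec:front}). We do not assume that the solutions of \eqref{ode} are isolated, stable or non-degenerate.

\subsection{The front set}

Fix $\mu_0>0$ so small that the open balls $B(\sigma,\mu_0)$, $\sigma\in\Sigma$, are disjoint, and that $\nabla^2V\ge\frac\lambda2\,{\rm Id}$ on each of them. Constants said to depend on $V$ may also depend on this choice. Following \cite{BOS}, the front set of a map $u$ is
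$$
\D(u)=\{x\in\R:\ \dist(u(x),\Sigma)\ge\mu_0\},
$$
and we write $\D(t)=\D(v(\cdot,t))$.

The main theorem of \cite{BOS} provides constants $\eta_0=\eta_0(V)$ and $K_0=K_0(V,M_0)$ such that, for $M_0\ge\eta_0$ and $R\ge32M_0/\eta_0$,
\begin{equation}\label{bos}
\D(t)\subset\D(0)+[-R,R]\qquad\text{if}\quad 0\le t\le\Big(\frac R{K_0}\Big)^2\exp\Big(\frac R{K_0}\Big).
\end{equation}
Thus the fronts travel at most about $K_0\log t$ in time $t$. The constant produced by the proof is larger than $(32M_0/\eta_0)^{2(M_0/\eta_0)^2}$. Since $K_0$ appears in the exponent, \eqref{bos} leaves the actual time scale undetermined.

\subsection{The rate of slow motion}

Our main result identifies this time scale.

\begin{theorem}\label{main}
Assume {\rm(H$_1$)--(H$_3$)} and let $\nu>0$. There is a constant $C_0$, depending only on $V$ and $\nu$, such that every solution of \eqref{pde} satisfying {\rm(H$_0$)} with $M_0\ge2S$ obeys
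$$
\D(t)\subset\D(0)+[-R(t),R(t)]\qquad\text{for all }t\ge0,
$$
where
\begin{equation}\label{Rt}
R(t)=\frac{1+\nu}{2\sqrt\lambda}\Big(\frac{M_0}{S}-1\Big)\log(1+t)+C_0M_0 .
\end{equation}
\end{theorem}

In particular \eqref{bos} holds, for large $R$, with any
$$
K_0>\frac1{2\sqrt\lambda}\Big(\frac{M_0}S-1\Big).
$$
The estimate is also uniform in the energy. Taking $\nu=1$ gives $R(t)\le KM_0(1+\log(1+t))$ with $K=K(V)$. Since $1+z^2\ee^z\le\ee^{2z}$ for $z\ge0$, this yields \eqref{bos} for all $R\ge2KM_0$ with $K_0=4KM_0$.

Slow motion is often stated for the scaled system
\begin{equation}\label{pdeeps}
\partial_tv_\eps-\partial_{xx}v_\eps=-\eps^{-2}\nabla V(v_\eps),
\end{equation}
whose energy is $\E_\eps(u)=\int_\R\frac\eps2|u'|^2+\frac1\eps V(u)$. The substitution $v_\eps(x,t)=v(x/\eps,t/\eps^2)$ turns Theorem \ref{main} into the following equivalent statement.

\begin{theorem1bis}
Let $V$, $\nu$ and $C_0$ be as in Theorem \ref{main}, and let $v_\eps$ solve \eqref{pdeeps} with $\E_\eps(v_\eps(\cdot,0))\le M_0$, where $M_0\ge2S$. If $R\ge C_0M_0\eps$, then $\D(v_\eps(\cdot,t))\subset\D(v_\eps(\cdot,0))+[-R,R]$ for
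$$
0\le t\le\eps^2\left[\exp\left(\frac{2\sqrt\lambda\,S}{(1+\nu)(M_0-S)}\Big(\frac R\eps-C_0M_0\Big)\right)-1\right].
$$
\end{theorem1bis}

Below the energy $2S$, the logarithm disappears.

\begin{theorem}\label{pinned}
Assume {\rm(H$_1$)--(H$_3$)} and let $0<M_0<2S$. There is a constant $R_*$, depending only on $V$ and $M_0$, such that every solution of \eqref{pde} satisfying {\rm(H$_0$)} obeys
$$
\D(t)\subset\D(0)+[-R_*,R_*]\qquad\text{for all }t\ge0 .
$$
\end{theorem}

Both theorems can be applied from a late initial time. Hence only the energy that is never dissipated matters in the long run.

\begin{corollary}\label{asympt}
Let $v$ be a solution of finite energy and set $E_\infty=\lim_{t\to\infty}\E(v(\cdot,t))$. If $E_\infty<2S$, then $\bigcup_{t\ge0}\D(t)$ is bounded. Otherwise, for every $\gamma>(E_\infty/S-1)/(2\sqrt\lambda)$, one has $\D(t)\subset[-\gamma\log t,\gamma\log t]$ for all large $t$.
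\end{corollary}

A single potential shows that these results are sharp.

\begin{theorem}\label{sharp}
There is a potential on $\R^2$ which satisfies {\rm(H$_1$)--(H$_3$)}, has two wells, has $\lambda=1$ and $S=2$, and enjoys the following property. For every integer $N\ge2$ and every $M_0>NS$, there are a solution of \eqref{pde} satisfying {\rm(H$_0$)}, with $E_\infty=NS$, and points $x_1(t)<\dots<x_N(t)$ of $\D(t)$ such that
$$
\lim_{t\to\infty}\frac{x_j(t)}{\log t}=j-\frac{N+1}2,\qquad j=1,\dots,N .
$$
\end{theorem}

The last of these fronts travels $(\frac{N-1}2+o(1))\log t$, and $\frac{N-1}2$ is the limit of the coefficient in \eqref{Rt} as $M_0\downarrow NS$ and $\nu\downarrow0$. Therefore the factor $1+\nu$ cannot be replaced by a number smaller than $1$, and $M_0/S-1$ cannot be replaced by $M_0/S-c$ with $c>1$. The case $N=2$ shows that the threshold in Theorem \ref{pinned} cannot be raised.

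Two points are left open. For $M_0$ strictly between $NS$ and $(N+1)S$, $N\ge2$, the coefficients in our upper and lower bounds differ, by less than $1/(2\sqrt\lambda)$. Also, the constants $C_0$ and $R_*$ involve a compactness argument and are not explicit.

\medskip\noindent
{\bf A brief review of earlier work.} For scalar equations, the motion of fronts is known in much more detail than an upper bound. Carr and Pego \cite{CP} and Fusco and Hale \cite{FH} derived the motion law for two wells and well-prepared data. Chen \cite{Chen} and Otto and Reznikoff \cite{OR} treated more general data, and Bethuel and Smets \cite{BS2} treated potentials with several wells, for which fronts may repel. For the Allen--Cahn equation, two fronts at distance $2R$ collide after a time of order $\exp(2\sqrt\lambda R)$. This is the scale given by Theorem \ref{main} at $M_0=2S$.

For systems, motion laws were obtained by Ei \cite{Ei}, by Bates, Fusco and Karali \cite{BFK}, and by Fusco \cite{F}. These results concern data close to a chain of well-separated, spectrally non-degenerate fronts. The energy method of Bronsard and Kohn \cite{BK}, which Grant \cite{G} carried to exponential time scales for systems, needs no spectral information. It does require the initial energy to be almost minimal. The positions in Theorem \ref{sharp} are those predicted by the Toda-type laws of \cite{BS2,F}, but our proof does not use these laws.

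For arbitrary data of finite energy under (H$_1$)--(H$_3$), we know of no bound better than \eqref{bos}. Its counterpart for degenerate wells, where the time scale is algebraic, is proved in \cite{BS1}. Risler \cite{R} showed, for generic potentials and a wider class of data, that solutions approach a chain of stationary profiles which drift apart with vanishing speeds. His result gives no rate. In the present setting, Corollary \ref{asympt} bounds this drift.

\subsection{Main ideas of the proofs}

As in \cite{BOS}, the starting point is the discrepancy $\xi(u)=\frac12|u'|^2-V(u)$, which satisfies $|\xi|\le e$, together with the local energy identity
\begin{equation}\label{local}
e_t=\xi_{xx}-|v_t|^2 .
\end{equation}
In \cite{BOS}, this identity is tested against functions that are affine near clusters of fronts. The clusters have to be redefined at a finer scale whenever one of them splits, and this iteration is responsible for the size of $K_0$.

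We do not follow the fronts. We integrate \eqref{local} twice in space and once in time, and obtain a function $\Phi$ with
$$
\Phi_t=\xi,\qquad \Phi_{xx}\ge e .
$$
Suppose that a parabola with second derivative slightly below $S/(2d)$ touches $\Phi(\cdot,t)$ from above at $x$. A nearly stationary front makes the slope of $\Phi$ increase by almost $S$ across a bounded interval. There is no room under the parabola for such a corner within distance $d$ of $x$. So $x$ is the middle of a gap of length $2d$, and $\Phi_t(x,t)$ is at most about $\exp(-2\sqrt\lambda\,d)$. The error is bounded by the dissipation rate, which is integrable in time. Parabolas therefore act as barriers for $\Phi$ up to times of order $\exp(2\sqrt\lambda\,d)$, although \eqref{pde} itself has no comparison principle.

This also explains the constant. An energy $M_0$ spread with density $S/(2d)$ fills an interval of half-length $M_0d/S$. The outermost front lies at distance $d$ from its end, that is, at $(M_0/S-1)d$ from its center.

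Integrating a flux in time and comparing the result with quadratic functions is a familiar device in free boundary problems; see Baiocchi's transformation \cite{B} and the odometer function of Levine and Peres \cite{LP}. The view of \eqref{pde} at a fixed time as a perturbation of \eqref{ode} is taken from \cite{BOS}.

Sections \ref{sec:front} to \ref{sec:off} contain preliminary estimates, and Section \ref{sec:comp} contains the comparison argument. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:pinned} and \ref{sec:sharp}.

\numberwithin{equation}{section}

\section{Energy and the front set}\label{sec:front}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$. The choice of $\mu_0$ gives
\begin{equation}\label{convex}
(y-\sigma)\cdot\nabla V(y)\ge\frac\lambda2|y-\sigma|^2,\qquad|\nabla V(y)|^2\ge\lambda V(y)\qquad\text{if }|y-\sigma|\le\mu_0,\ \sigma\in\Sigma .
\end{equation}
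By (H$_3$), $V$ tends to infinity at infinity. A map $u$ of finite energy is uniformly continuous and has $V(u)\in L^1$. Hence it converges to wells at $\pm\infty$, and $\D(u)$ is compact. Since $e(u)\ge\sqrt{2V(u)}\,|u'|$ and $V$ has a positive lower bound outside the balls $B(\sigma,\mu_0/2)$, there are constants $C,\eta_1>0$ depending only on $V$ such that
\begin{equation}\label{basic}
\|u\|_\infty\le C(1+\E(u)),\qquad\text{and}\qquad\E(u)\ge\eta_1\ \text{ if }\D(u)\ne\emptyset .
\end{equation}
If a finite energy solution $U$ of \eqref{ode} has an empty front set, then for some well $\sigma$ the function $|U-\sigma|^2$ is convex and tends to zero at $\pm\infty$, so that $U\equiv\sigma$. Thus $S\ge\eta_1$. Moreover $S<\infty$, because two wells at minimal distance for the metric $\sqrt{2V}\,|dy|$ are joined by a heteroclinic orbit of finite energy (see \cite{MS}).

We use the following standard facts on the Cauchy problem (see \cite{H}). Write $v^0\in\bar u+H^1(\R)$, where $\bar u$ is smooth and equal to a well near each end of $\R$. The solution is global, by the first bound in \eqref{basic}, and $v-\bar u$ belongs to $C([0,\infty);H^1)$ and to $C^\infty((0,\infty);H^j)$ for every $j$. We write $e(x,t)$ and $\xi(x,t)$ for its energy density and discrepancy. For $t>0$ we have $\xi_x=v_x\cdot v_t$, from which \eqref{local} follows, and
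\begin{equation}\label{energy}
\E(v(\cdot,t))+\int_0^t\|v_t(\cdot,\tau)\|_2^2\,d\tau=\E(v^0)\le M_0 .
\end{equation}
We call a time $t>0$ \emph{$\delta$-quiet} if $\|v_t(\cdot,t)\|_2^2\le\delta$. By \eqref{energy}, every closed interval of length $M_0/\delta$ in $(0,\infty)$ contains a $\delta$-quiet time.

For a map $u\in C^2(\R;\R^k)$ we always write
$$
f=u''-\nabla V(u),
$$
so that $f=v_t$ when $u=v(\cdot,t)$. The next lemma says that each front carries an energy of almost $S$ when $f$ is small.

\begin{lemma}\label{quantum}
Let $0<S''<S$ and $\eta>0$. There exist $L\ge1$ and $\delta>0$, depending only on $V$, $S''$ and $\eta$, such that if $\|f\|_2^2\le\delta$ and $\dist(u(a),\Sigma)\ge\eta$, then
$$
\int_{a-L}^{a+L}e(u)\ge S'' .
$$
\end{lemma}

\begin{proof}
Otherwise there are maps $u_n$ with $\|f_n\|_2\to0$, $\dist(u_n(0),\Sigma)\ge\eta$ and $\int_{-n}^ne(u_n)<S''$. Since $V$ tends to infinity at infinity, the sequence is bounded in $H^1_{\rm loc}$, and then in $H^2_{\rm loc}$ by the equation. A subsequence converges in $C^1_{\rm loc}$ to a solution $U$ of \eqref{ode} with $\E(U)\le S''$ and $U(0)\notin\Sigma$. Such a solution is not constant, which contradicts \eqref{defS}.
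\end{proof}

\section{A linear bound for the displacement of the front set}\label{sec:speed}

The following rough estimate handles the initial layer and the intervals between quiet times. Related bounds appear in \cite{BOS} and \cite{R}; we need one that is linear in $M_0$. We use the convention $\dist(x,\emptyset)=\infty$.

\begin{proposition}\label{speed}
There is a constant $A\ge1$, depending only on $V$, with the following property. Assume {\rm(H$_0$)}, let $s\ge0$ and $T\ge0$, and suppose that
$$
\dist(x_0,\D(s))>A(1+M_0+T).
$$
Then $x_0\notin\D(s+T)$. If moreover $T\ge1$, then $e(x_0,s+T)\le A\ee^{-\lambda T}$.
\end{proposition}

\begin{proof}
We may assume that $x_0=0$, $s=0$ and $T>0$, and that $B(0,R_0)$ contains all the balls $B(\sigma,\mu_0)$. Set $\ell=A(1+M_0+T)$. There is a well $\sigma$ with $|v^0-\sigma|<\mu_0$ on $[-\ell,\ell]$.

\smallskip\noindent{\bf Step 1: a bound independent of $M_0$.}
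By \eqref{basic}, $|v|^2\le B_0:=C(1+M_0)^2$. The function
$$
|v|^2-R_0^2-2B_0\,\ee^{t-\ell}\cosh x
$$
is nonpositive on the parabolic boundary of $[-\ell,\ell]\times[0,T]$. By (H$_3$), it is a subsolution of the heat equation wherever it is positive. It is therefore nonpositive on the whole rectangle. If $A$ is large, we get $|v|^2\le R_0^2+2B_0\ee^{T-\ell/2}\le R_0^2+1$ on $Q=[-\ell/2,\ell/2]\times[0,T]$.

\smallskip\noindent{\bf Step 2: decay.}
Set $z=|v-\sigma|^2$. On $Q$ we have $z\le B_1$ and, by \eqref{convex} and the local Lipschitz continuity of $\nabla V$,
$$
z_t-z_{xx}\le-2(v-\sigma)\cdot\nabla V(v)\le-\lambda z+\Lambda(z-\mu_0^2)_+ ,
$$
where $B_1$ and $\Lambda\ge0$ depend only on $V$. Let
$$
\psi=\beta\big(\ee^{(\Lambda+1)t}\cosh x-1\big),\qquad\beta=\frac{B_1}{\cosh(\ell/2)-1}.
$$
Then $\psi\ge0$ and $\psi_t-\psi_{xx}\ge\Lambda\psi$. Hence $\mu_0^2\ee^{-\lambda t}+\psi$ is a supersolution of the scalar inequality above. It dominates $z$ on the parabolic boundary of $Q$, so that
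$$
z\le\mu_0^2\ee^{-\lambda t}+\psi\quad\text{on }Q .
$$
For $A$ large we have $\ell\ge2$ and $\beta\ee^{(\Lambda+1+\lambda)T}<\min\{1,\lambda\mu_0^2/(\Lambda+1)\}$. It follows that
$$
\psi(0,T)\le\beta(\Lambda+1)T\ee^{(\Lambda+1)T}<\mu_0^2\lambda T\ee^{-\lambda T}\le\mu_0^2(1-\ee^{-\lambda T}).
$$
Thus $z(0,T)<\mu_0^2$, that is, $0\notin\D(T)$. It also follows that $z\le(\mu_0^2+2)\ee^{-\lambda t}$ on $[-1,1]\times[0,T]$. On this set $|\nabla V(v)|\le C|v-\sigma|$. If $T\ge1$, the interior gradient estimate for the heat equation on $[-1,1]\times[T-1,T]$ gives $e(0,T)\le C\ee^{-\lambda T}$, with $C$ independent of $A$. We finally take $A\ge C$.
\end{proof}

\section{Estimates at points far from the energy}\label{sec:off}

From here to the end of Section \ref{sec:main}, we fix $\theta\in(0,1]$ and set
$$
S'=\frac S{1+\theta},\qquad\omega=\frac{\sqrt\lambda}{1+\theta}.
$$
In these sections, constants denoted by $C$ depend only on $V$ and $\theta$.

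\begin{definition}
Let $d>0$. A point $x$ is \emph{$d$-clear} for $u$ if, for both choices of sign,
\begin{equation}\label{clear}
\int_0^{2d}(2d-z)\,e(u)(x\pm z)\,dz\le S'd .
\end{equation}
\end{definition}

\begin{proposition}\label{static}
There exist $d_0\ge1$, $\delta>0$ and $C_1>0$, depending only on $V$ and $\theta$, with the following property. Let $u\in C^2(\R;\R^k)$ with $f\in L^2$, let $d\ge d_0$, and let $x$ be $d$-clear for $u$. Then
\begin{equation}\label{small}
e(u)(x)\le C_1\big(\ee^{-2\omega d}+\|f\|_2^2\big).
\end{equation}
If moreover $\|f\|_2^2\le\delta$, then $\D(u)\cap[x-d,x+d]=\emptyset$.
\end{proposition}

It is important for the sequel that \eqref{small} is quadratic in $f$ and holds without any smallness assumption.

\begin{proof}
We may take $x=0$. Choose $\eta\in(0,\mu_0]$ such that $\nabla^2V\ge\omega^2\,{\rm Id}$ on the balls $B(\sigma,\eta)$. Let $L$ and $\delta$ be given by Lemma \ref{quantum} for this $\eta$ and for $S''=(S+S')/2$. Choose $d_0\ge L$ such that $S''(d-L)>S'd$ for all $d\ge d_0$. We shall use twice the inequality
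\begin{equation}\label{interp}
|u'(0)|\le|u(1)-u(0)|+\int_0^1|\nabla V(u)|+\|f\|_2 .
\end{equation}

\smallskip\noindent{\bf Case I: $\|f\|_2^2\le\delta$.}
Suppose that $\dist(u(a),\Sigma)\ge\eta$ for some $a\in[-d,d]$, say with $a\ge0$. The interval $[a-L,a+L]$ then carries an energy of at least $S''$. If $a\ge L$, this interval lies in $[0,d+L]$, and the integral in \eqref{clear} with the plus sign is at least $S''(d-L)>S'd$. If $a<L$, it lies in $[-2L,2L]$, and the sum of the two integrals in \eqref{clear} is at least $2S''(d-L)>2S'd$. Both conclusions contradict \eqref{clear}. Hence $|u-\sigma|<\eta$ on $[-d,d]$ for some well $\sigma$, which proves the last assertion.

On $[-d,d]$, the function $g=|u-\sigma|$ satisfies $g''\ge\omega^2g-|f|$ wherever it is positive. The positive function
$$
\bar g(y)=\eta\,\frac{\cosh\omega y}{\cosh\omega d}+\frac1{2\omega}\int_\R\ee^{-\omega|y-z|}|f(z)|\,dz
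$$
solves $\bar g''=\omega^2\bar g-|f|$ and exceeds $g$ at $\pm d$. So $g-\bar g$ cannot have a positive maximum, and $g\le\bar g$ on $[-d,d]$. In particular $|u-\sigma|\le C(\ee^{-\omega d}+\|f\|_2)$ on $[0,1]$. Together with \eqref{interp}, this gives \eqref{small}.

\smallskip\noindent{\bf Case II: $\|f\|_2^2>\delta$.}
Since $d\ge1$, \eqref{clear} gives $\int_0^1e(u)\le S'$, and hence $|u|\le C$ on $[0,1]$. By \eqref{interp},
$$
e(u)(0)\le C(1+\|f\|_2^2)\le C(\delta^{-1}+1)\|f\|_2^2 ,
$$
so that \eqref{small} holds in this case as well.
\end{proof}

\section{The twice integrated energy}\label{sec:comp}

In this section $v$ is a solution satisfying (H$_0$), and $d_0$, $\delta$, $C_1$ are the constants of Proposition \ref{static}. We fix $t_0>0$ and $d\ge d_0$.

\subsection{Comparison with parabolas}

For $x\in\R$ and $t\ge t_0$, define
$$
\Phi(x,t)=\int_0^x(x-y)\,e(y,t_0)\,dy+\int_{t_0}^t\xi(x,\tau)\,d\tau .
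$$
This function is smooth, and it grows at most linearly in $x$, locally uniformly in $t$. By \eqref{local},
\begin{equation}\label{Phi}
\Phi_t=\xi,\qquad\Phi_{xx}=e+\int_{t_0}^t|v_t|^2\,d\tau\ge e .
\end{equation}
In particular $\Phi$ is convex in $x$. By Taylor's formula, $x$ is $d$-clear for $v(\cdot,t)$ as soon as
\begin{equation}\label{taylor}
\Phi(x\pm2d,t)-\Phi(x,t)\mp2d\,\Phi_x(x,t)\le S'd\qquad\text{for both signs}.
\end{equation}
Set
$$
\rho=\frac{S'}{2d},\qquad h(t)=C_1\int_{t_0}^t\big(\ee^{-2\omega d}+\|v_t(\cdot,\tau)\|_2^2\big)\,d\tau .
$$
Since $|\xi|\le e$, Proposition \ref{static} shows that
\begin{equation}\label{slow}
|\Phi_t(x,t)|\le h'(t)\qquad\text{whenever $x$ is $d$-clear for $v(\cdot,t)$}.
\end{equation}

\begin{proposition}\label{comparison}
Let $P$ be a quadratic polynomial with $P''=\rho$. If $\Phi(\cdot,t_0)\le P$ on $\R$, then $\Phi(\cdot,t)\le P+h(t)$ on $\R$ for every $t\ge t_0$.
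\end{proposition}

\begin{proof}
Let $T>t_0$ and $\gamma>0$. The function $\Phi(x,t)-P(x)-h(t)-\gamma(t-t_0)$ attains its maximum over $\R\times[t_0,T]$ at some point $(x,t)$. There, $x$ is a global maximum point of $\Phi(\cdot,t)-P$. Thus $\Phi_x(x,t)=P'(x)$, and the left-hand side of \eqref{taylor} is at most $\frac\rho2(2d)^2=S'd$. So $x$ is $d$-clear, and $\Phi_t(x,t)\le h'(t)$ by \eqref{slow}. If $t>t_0$, maximality in time gives $\Phi_t(x,t)\ge h'(t)+\gamma$, a contradiction. Hence $t=t_0$ and the maximum is nonpositive. Let $\gamma\to0$.
\end{proof}

\subsection{Persistence of gaps}

Assume now that $M_0\ge2S$, and set
\begin{equation}\label{param}
m=\frac{M_0}{S'}>2,\qquad\kappa=1+C_1(1+M_0),\qquad b=\theta d+\frac{8\kappa}{\theta S'} .
\end{equation}
The length $b$ is chosen so that
\begin{equation}\label{bprop}
b\ge\frac{8\kappa}{S'}\qquad\text{and}\qquad b^2\ge\frac{16\kappa d}{S'} .
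\end{equation}

\begin{proposition}\label{gap}
Let $p\ge0$ and $r=(m-1)d+b+p$. Assume that
$$
\int_{-r}^re(y,t_0)\,dy\le\frac1r .
$$
Then $\D(t)\cap[-p,p]=\emptyset$ for every $\delta$-quiet time $t\in[t_0,t_0+\ee^{2\omega d}]$.
\end{proposition}

\begin{proof}
All times below belong to $[t_0,t_0+\ee^{2\omega d}]$. For such times, \eqref{energy} gives $h(t)\le\kappa-1$.

\smallskip\noindent{\bf Step 1: an upper bound for $\Phi$.}
Let $M_-$ and $M_+$ be the energies of $v(\cdot,t_0)$ on $(-\infty,0)$ and on $(0,\infty)$, so that $M_-+M_+\le M_0$. Consider the intervals
$$
I=\Big[-r+\frac{M_-d}{S'},\ r-\frac{M_+d}{S'}\Big],\qquad
I'=\Big[-r+\frac{M_-d}{S'}+b,\ r-\frac{M_+d}{S'}-b\Big].
$$
The interval $I'$ is not empty, because $2r-md-2b=(m-2)d+2p\ge0$. Since $M_\pm/S'\le m$, it follows that
\begin{equation}\label{cover}
[-p,p]\subset I'+[-d,d].
\end{equation}
For $x\ge0$, the inequality $(x-y)_+\le(x-r)_++(r-y)_+$ and the assumption give $\Phi(x,t_0)\le1+M_+(x-r)_+$. The same argument applies for $x\le0$, so that
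$$
\Phi(x,t_0)\le1+\max\{0,\ M_+(x-r),\ M_-(-x-r)\}\qquad\text{on }\R .
$$
For $c\in I$, using $1/(2\rho)=d/S'$, we have
$$
\frac\rho2(x-c)^2\ge\pm M_\pm(x-c)-\frac{M_\pm^2}{2\rho}\ge M_\pm(\pm x-r).
$$
So Proposition \ref{comparison} applies to $P=1+\frac\rho2(x-c)^2$ for every $c\in I$. Minimizing over $c$, we obtain
\begin{equation}\label{upper}
\Phi(x,t)\le\kappa+\frac\rho2\dist(x,I)^2 .
\end{equation}

\smallskip\noindent{\bf Step 2: if $c\in I'$ and $\Phi(c,t)\ge-\kappa$, then $c$ is $d$-clear for $v(\cdot,t)$.}
The function $\phi(y)=\Phi(c+y,t)-\Phi(c,t)$ is convex and vanishes at $0$. By \eqref{upper},
$$
\phi(y)\le2\kappa+\frac\rho2(|y|-b)_+^2 .
$$
Convexity gives $|\phi'(0)|\le2\kappa/b$. If $b\ge2d$, convexity also gives $\phi(\pm2d)\le4\kappa d/b$, and by \eqref{bprop}
$$
\phi(\pm2d)\mp2d\,\phi'(0)\le\frac{8\kappa d}b\le S'd .
$$
If $b<2d$, then $2\kappa\le4\kappa d/b$ and $\frac\rho2(2d-b)^2\le\rho d(2d-b)=S'd-S'b/2$. By \eqref{bprop} again,
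$$
\phi(\pm2d)\mp2d\,\phi'(0)\le S'd-\frac{S'b}2+\frac{8\kappa d}b\le S'd .
$$
In both cases \eqref{taylor} holds at $c$.

\smallskip\noindent{\bf Step 3: conclusion.}
Let $c\in I'$. We have $\Phi(c,t_0)\ge0$. If $\Phi(c,\cdot)\ge-\kappa$ on $[t_0,t]$, then Step 2 and \eqref{slow} give the better bound $\Phi(c,t)\ge-h(t)\ge1-\kappa$. By continuity, $\Phi(c,\cdot)$ never reaches $-\kappa$. Hence every point of $I'$ is $d$-clear at every time under consideration. At a $\delta$-quiet time, Proposition \ref{static} shows that $\D(t)$ does not meet $I'+[-d,d]$, and we conclude by \eqref{cover}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Choose $\theta\in(0,1]$ such that $(1+\theta)^2(1+3\theta)\le1+\nu$. Given $t\ge0$, set
$$
d=d_0+\frac{\log(1+t)}{2\omega},\qquad\tau_0=\frac{M_0}\delta,\qquad p=A(1+M_0+\tau_0).
$$
With $m$ and $b$ as in \eqref{param}, set also
$$
r=(m-1)d+b+p,\qquad t_0=1+\frac1\lambda\log(2Ar^2),\qquad R=r+A(1+M_0+t_0).
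$$
We claim that $\dist(x_0,\D(0))>R$ implies $x_0\notin\D(t)$. By translation we may take $x_0=0$.

\smallskip\noindent{\bf Case I: $t\le t_0+\tau_0$.}
Then $R\ge p+At_0\ge A(1+M_0+t)$, and the claim follows from Proposition \ref{speed}.

\smallskip\noindent{\bf Case II: $t>t_0+\tau_0$.}
For $|y|\le r$ we have $\dist(y,\D(0))>A(1+M_0+t_0)$. Proposition \ref{speed} gives $e(y,t_0)\le A\ee^{-\lambda t_0}\le1/(2r^2)$, so the assumption of Proposition \ref{gap} holds. Pick a $\delta$-quiet time $t'\in[t-\tau_0,t]$. Since $t_0\le t'\le\ee^{2\omega d}$, the closed set $\D(t')$ does not meet $[-p,p]$. Hence
$$
\dist(0,\D(t'))>p\ge A(1+M_0+t-t'),
$$
and Proposition \ref{speed} gives $0\notin\D(t)$. This proves the claim.

\smallskip
Since $\D(0)$ is compact, we have shown that $\D(t)\subset\D(0)+[-R,R]$. It remains to estimate $R$. As $M_0\ge2S$, constants can be absorbed into terms of the form $CM_0$. We have $At_0\le\theta r+C$ and $r\le(m-1+\theta)d+CM_0$. With $n=M_0/S\ge2$, we also have
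$$
m-1+\theta=(n-1)+\theta(n+1)\le(1+3\theta)(n-1).
$$
Therefore
$$
R\le(1+\theta)r+CM_0\le\frac{(1+\theta)^2(1+3\theta)}{2\sqrt\lambda}\,(n-1)\log(1+t)+CM_0 ,
$$
which gives \eqref{Rt}.\qed

\section{Proof of Theorem \ref{pinned}}\label{sec:pinned}

We first show that the energy and the dissipation are located near the front set. Let $G_t$ denote the heat kernel on $\R$.

\begin{lemma}\label{duhamel}
Assume {\rm(H$_0$)}, with $M_0$ arbitrary, and let $g$ be either $e$ or $|v_t|^2$. There is a constant $K=K(V,M_0)$ such that, for $0<t_1<t$,
$$
g(\cdot,t)\le\ee^{-\lambda(t-t_1)}G_{t-t_1}*g(\cdot,t_1)+K\int_{t_1}^t\ee^{-\lambda(t-\tau)}\,G_{t-\tau}*\big(1_{\D(\tau)}\,g(\cdot,\tau)\big)\,d\tau .
$$
\end{lemma}

\begin{proof}
Equation \eqref{pde} gives
\begin{align*}
(\partial_t-\partial_{xx})\,e&=-|v_{xx}|^2-|\nabla V(v)|^2-2\nabla^2V(v)v_x\cdot v_x,\\
(\partial_t-\partial_{xx})|v_t|^2&=-2|v_{xt}|^2-2\nabla^2V(v)v_t\cdot v_t .
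\end{align*}
Off the front set we use \eqref{convex} and $\nabla^2V\ge\frac\lambda2\,{\rm Id}$. On the front set we use the bound on $v$ in \eqref{basic}. In both cases $g_t-g_{xx}+\lambda g\le K1_{\D(t)}\,g$. Since $g$ is bounded on $\R\times[t_1,t]$, Duhamel's formula applies.
\end{proof}

Now let $M_0<2S$. In the rest of this section, constants depend only on $V$ and $M_0$.

\smallskip\noindent{\bf Step 1: the front set has bounded diameter.}
Take $L$ and $\delta$ from Lemma \ref{quantum}, with $\eta=\mu_0$ and some $S''\in(M_0/2,S)$. At a $\delta$-quiet time, two points of the front set are at distance at most $2L$, since otherwise the energy would be at least $2S''>M_0$. Fix a $\delta$-quiet time $t_1\in[1,1+M_0/\delta]$.

Proposition \ref{speed} proves the theorem for $t\le t_1+1$. It also shows that an empty front set remains empty. We may therefore assume that the interval $J=\{t\ge t_1:\D(t)\ne\emptyset\}$ contains $[t_1,t_1+1]$. For $t\in J$, set $a(t)=\min\D(t)$, and translate so that $a(t_1)=0$.

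Each $t\in J$ is preceded, within a delay $M_0/\delta$, by a $\delta$-quiet time. Proposition \ref{speed} thus gives $\diam\D(t)\le C$ on $J$. A second application of the same proposition gives
\begin{equation}\label{near}
|z-a(t)|\le C(1+t-\tau)\qquad\text{for }z\in\D(\tau),\quad t_1\le\tau\le t,\quad t\in J .
\end{equation}
Since also $\dist(0,\D(0))\le C$, it suffices to prove that $|a(t)|\le C$ on $J$.

\smallskip\noindent{\bf Step 2: weighted estimates.}
Choose $B$ such that $Bt>2L+A(1+M_0+t)$ for $t\ge1$. By Proposition \ref{speed}, $|a(t)|\le Bt$ on $J$, and
\begin{equation}\label{cone}
e(y,t)\le C\ee^{-\lambda t}\qquad\text{for }|y|\ge Bt,\quad t\ge t_1+1 .
\end{equation}
Fix $\chi_1\in C_c^\infty(-2,2)$ with $\chi_1(y)=y$ on $[-1,1]$, and set $\chi(y,t)=Bt\,\chi_1(y/(Bt))$. The functions $\chi_t$ and $\chi_{yy}$ are bounded for $t\ge1$ and are supported in $Bt\le|y|\le2Bt$. Since $\chi(a(t),t)=a(t)$,
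$$
|\chi(y,t)-a(t)|\le C\min\{t,\ |y-a(t)|\}.
$$
We integrate the inequality of Lemma \ref{duhamel} against $|\chi-a(t)|$. In the first term we use the bound $Ct$. In the second we use \eqref{near} and
$$
\int_\R|y-a(t)|\,G_{t-\tau}(y-z)\,dy\le|z-a(t)|+C\sqrt{t-\tau}.
$$
As $\|g(\cdot,t_1)\|_1\le\max\{M_0,\delta\}$, we obtain for $t\in J$
$$
\int_\R|\chi-a(t)|\,g\,dy\le Ct\,\ee^{-\lambda t}+C\int_{t_1}^t(1+t-\tau)\,\ee^{-\lambda(t-\tau)}\|g(\cdot,\tau)\|_1\,d\tau .
$$
In view of \eqref{energy}, the two choices of $g$ yield
\begin{equation}\label{moments}
\sup_{t\in J}\int_\R|\chi-a(t)|\,e\,dy\le C,\qquad\int_J\int_\R|\chi-a(t)|\,|v_t|^2\,dy\,dt\le C .
\end{equation}

\smallskip\noindent{\bf Step 3: the center of energy has bounded variation.}
On $J$, the energy $E(t)=\E(v(\cdot,t))$ is at least $\eta_1$, by \eqref{basic}. Set $X(t)=E(t)^{-1}\int_\R\chi e\,dy$. The first bound in \eqref{moments} gives $|X-a|\le C$. From \eqref{local} and $E'=-\|v_t\|_2^2$ we get
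$$
EX'=-\int_\R(\chi-X)|v_t|^2\,dy+\int_\R(\chi_t\,e+\chi_{yy}\,\xi)\,dy .
$$
The first term on the right has norm at most $C$ in $L^1(J)$, by \eqref{moments}, \eqref{energy} and $|X-a|\le C$. The second is bounded by $Ct\,\ee^{-\lambda t}$ for $t\ge t_1+1$, by \eqref{cone}. So the total variation of $X$ on $J\cap[t_1+1,\infty)$ is at most $C$. Since $|a|\le C$ on $[t_1,t_1+1]$, we conclude that $|a|\le C$ on $J$.\qed

\section{Repelling fronts for a potential in the plane}\label{sec:sharp}

\subsection{The potential}

We identify $\R^2$ with $\mathbb C$. In this section $(r,\varphi)$ are polar coordinates and $B=100$. For $\frac12\le r\le\frac32$, let
$$
V(r\ee^{i\varphi})=\frac{B^2}2(r-1)^2+\frac{\sin^2\varphi}{2r^2}.
$$
We extend $V$ smoothly so that it is positive outside this annulus and equal to $1+|y|^2$ for large $|y|$. Then (H$_1$)--(H$_3$) hold, with $\Sigma=\{\pm1\}$ and $\lambda=1$. Necessarily $\mu_0\le1$.

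For a map $u=r\ee^{i\varphi}$ with values in the annulus, we split $e=e_1+e_2$ and $\xi=\xi_1+\xi_2$, where
\begin{align*}
e_1&=\frac{r'^2}2+\frac{B^2}2(r-1)^2,& e_2&=\frac{r^2\varphi'^2}2+\frac{\sin^2\varphi}{2r^2},\\
\xi_1&=\frac{r'^2}2-\frac{B^2}2(r-1)^2,& \xi_2&=\frac{r^2\varphi'^2}2-\frac{\sin^2\varphi}{2r^2}.
\end{align*}
Suppose that a map of finite energy reaches $|r-1|=s$, where $0<s\le\frac12$. Let $\Omega$ be the union of the two maximal half-lines on which $|r-1|<s$. Since $e_1\ge B|r-1||r'|$,
\begin{equation}\label{exit}
\int_\Omega e_1\ge Bs^2 .
\end{equation}
For $s=\frac15$, the right-hand side equals $4$.

\begin{lemma}\label{radial}
Let $u$ be a smooth map with $\E(u)\le M$, $f\in L^2$, $|r-1|\le\frac15$ and $\int_\R e_1\le4$. Then
$$
\|e_1\|_\infty\le C\|f\|_2^2,\qquad\|\xi_2\|_\infty\le C\big(\|f\|_2+\|f\|_2^2\big),
$$
where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
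We have $u'\in H^1$, so $e$ is bounded and tends to zero at infinity. From $\xi'=u'\cdot f$ we get $\|\xi\|_\infty\le\sqrt{2M}\,\|f\|_2$. The radial component of the equation $u''-\nabla V(u)=f$ reads
\begin{equation}\label{radeq}
r''-B^2(r-1)=F,\qquad F=f\cdot\frac u{|u|}+\frac2r\,\xi_2=f\cdot\frac u{|u|}+\frac2r(\xi-\xi_1).
\end{equation}
Hence $r-1=-\frac1{2B}\ee^{-B|\cdot|}*F$, and both $B|r-1|$ and $|r'|$ are bounded by $\frac12\ee^{-B|\cdot|}*|F|$. Set $q=\|e_1\|_\infty^{1/2}$. Using $|\xi_1|\le q\sqrt{e_1}$ and $\|\ee^{-B|\cdot|}\|_2=B^{-1/2}=\frac1{10}$, we find
$$
q\le C\big(\|f\|_2+\|\xi\|_\infty\big)+\frac54\cdot\frac q{10}\Big(\int_\R e_1\Big)^{1/2}\le C\|f\|_2+\frac q4 .
$$
This gives the first bound. The second follows from $|\xi_2|\le|\xi|+e_1$.
\end{proof}

We can now compute $S$. Let $U$ be a non-constant solution of \eqref{ode} with $\E(U)<4$. By \eqref{exit}, $|r-1|<\frac15$ everywhere. Lemma \ref{radial} then gives $r\equiv1$ and $\varphi'^2=\sin^2\varphi$. The angular component of \eqref{ode} becomes $\varphi''=\sin\varphi\cos\varphi$. So $\varphi$ runs monotonically between two consecutive multiples of $\pi$, and $\E(U)=\int_0^\pi\sin\varphi\,d\varphi=2$. Conversely, $r\equiv1$ and $\varphi=2\arctan\ee^x$ solve both the angular equation and \eqref{radeq} with $f=0$. Hence $S=2$.

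\subsection{Maps that wind around the origin}

Fix $N\ge2$. Let $\X_N$ be the set of maps $u=r\ee^{i\varphi}$ such that
$$
|r-1|<\tfrac15,\qquad\varphi(-\infty)=0,\qquad\varphi(+\infty)=N\pi,\qquad\E(u)\le2N+1 .
$$
For these maps $\int_\R|\sin\varphi|\,\varphi'=2N$. Completing the square in the usual way, we get
\begin{equation}\label{excess}
Z(u):=\E(u)-2N=\int_\R z,\qquad z=e_1+\frac12\Big(r\varphi'-\frac{|\sin\varphi|}r\Big)^2 .
\end{equation}
Gluing $N$ distant, truncated stationary fronts along the unit circle produces elements of $\X_N$ with $Z$ arbitrarily small.

The set $\X_N$ is invariant under \eqref{pde}. Indeed, $t\mapsto v(\cdot,t)$ is continuous in $L^\infty$, so the limits of $\varphi$ do not change as long as $|r-1|\le\frac15$. During that time $\int e_1\le Z\le1$, and \eqref{exit} gives $|r-1|\le\frac1{10}$.

The next lemma bounds the excess energy by the dissipation, in the spirit of \cite{OR}.

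\begin{lemma}\label{eed}
There is a constant $C=C(N)$ such that, for every smooth $u\in\X_N$ with $f\in L^2$ and every $\ell\ge1$,
$$
Z(u)\le C\ell\,\|f\|_2+2\int_{|x|>\ell}e(u).
$$
\end{lemma}

\begin{proof}
Since $Z\le1$, we may assume that $\|f\|_2$ is smaller than a constant depending on $N$. By Lemma \ref{radial}, the number $\zeta=\|e_1\|_\infty+\|\xi_2\|_\infty$ then satisfies $\zeta\le C\|f\|_2$ and $\zeta<\frac14$. As $z\le2e$, it suffices to prove that $z\le C\zeta$ everywhere.

Where $\varphi'\ge0$, we have $z\le e_1+|\xi_2|\le\zeta$. Let $I$ be a connected component of $\{\varphi'<0\}$. At a finite endpoint of $I$ we have $\varphi'=0$, so $\sin^2\varphi=2r^2|\xi_2|\le3\zeta$. At an infinite endpoint, $\sin\varphi$ tends to $0$. In particular $|\cos\varphi|>\frac12$ at both endpoints. On $I$ we have $z\ge2|\varphi'\sin\varphi|$. If $\cos\varphi$ vanished in $I$, we would get $\int_Iz>1$, which is impossible. Hence $\sin^2\varphi$ has no local maximum in $I$, and $\sin^2\varphi\le3\zeta$ throughout $I$. Therefore
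$$
z\le e_1+2e_2=e_1+2\xi_2+\frac{2\sin^2\varphi}{r^2}\le C\zeta\qquad\text{on }I,
$$
which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Given $M_0>2N$, take any $v^0\in\X_N$ with $\E(v^0)\le M_0$, and write $Z(t)=Z(v(\cdot,t))$. Constants may now depend on $v^0$.

\smallskip\noindent{\bf Step 1: decay of the excess energy.}
By Theorem \ref{main}, there is $C_2\ge1$ such that $\D(\tau)\subset[-C_2\log t,C_2\log t]$ whenever $t\ge2$ and $0\le\tau\le t$. We apply Lemma \ref{duhamel} with $g=e$ and $t_1=1$. Since $\int_0^\infty\ee^{-\tau}G_\tau(y)\,d\tau=\frac12\ee^{-|y|}$, it gives
$$
\int_{|x|>(C_2+1)\log t}e(x,t)\,dx\le M_0\ee^{1-t}+\frac{KM_0}t .
$$
By Lemma \ref{eed},
$$
Z(t)\le C_3\,\|v_t(\cdot,t)\|_2\log t+\frac{C_3}t\qquad\text{for }t\ge2 .
$$
Let $t\ge4$ and suppose that $Z(t)\ge4C_3/t$. For $\tau\in[t/2,t]$, monotonicity gives $Z(\tau)\ge2C_3/\tau$, and hence $Z(\tau)\le2C_3\|v_t(\cdot,\tau)\|_2\log t$. Since $Z'=-\|v_t\|_2^2$, this means that $(1/Z)'\ge(2C_3\log t)^{-2}$ on $[t/2,t]$. So in all cases
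\begin{equation}\label{decay}
Z(t)\le C\,\frac{\log^2t}t\qquad\text{for }t\ge4 .
\end{equation}
In particular $E_\infty=2N=NS$, and Corollary \ref{asympt} gives
\begin{equation}\label{above}
\max_{x\in\D(t)}|x|\le\Big(\frac{N-1}2+o(1)\Big)\log t .
\end{equation}

\smallskip\noindent{\bf Step 2: separation of the fronts.}
For $1\le j\le N$, let $x_j=x_j(t)$ be the first point where $\varphi(\cdot,t)=(j-\frac12)\pi$. These points increase with $j$. They belong to $\D(t)$, since $v$ is purely imaginary there. For $j<N$, pick $y_j\in(x_j,x_{j+1})$ with $\varphi(y_j,t)=j\pi$.

Let $\beta(t)=\sup_xr(x,t)^{-2}\ge1$. By \eqref{exit} and \eqref{decay}, $\beta(t)\to1$. By \eqref{excess}, we may write $\varphi'=r^{-2}|\sin\varphi|+w$ with $\|w\|_2\le2\sqrt{Z}$. Thus $|\varphi'|\le\beta|\varphi-j\pi|+|w|$. The inequalities of Gronwall and Cauchy--Schwarz give
$$
|\varphi(x,t)-j\pi|\le\sqrt{2Z(t)}\;\ee^{\beta|x-y_j|}\qquad\text{for all }x .
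$$
At $x_j$ and at $x_{j+1}$, the left-hand side equals $\pi/2>\sqrt2$. Hence $Z(t)>0$ and, by \eqref{decay},
$$
x_{j+1}(t)-x_j(t)\ge\frac1{\beta(t)}\log\frac1{Z(t)}\ge(1-o(1))\log t .
$$

\smallskip\noindent{\bf Step 3: conclusion.}
Starting from $x_1$ and using Step 2 and \eqref{above}, we get $x_j\ge(-\frac{N-1}2+j-1-o(1))\log t$. Starting from $x_N$, we get $x_j\le(\frac{N-1}2-(N-j)+o(1))\log t$. Both coefficients tend to $j-\frac{N+1}2$.\qed

\end{document}
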